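# Oriented Spanners from Greedy Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

An *oriented $t$-spanner* of a point set $P$ is a graph with one-way edges in which any two points lie on a closed walk at most $t$ times as long as the shortest triangle of $P$ through them. Buchin, Kalb, Maheshwari, Odak, Rehs, Smid and Wong proved that $n$ points in $\mathbb{R}^d$ have an oriented $(2+\varepsilon)$-spanner with $\mathcal{O}(n)$ edges, computable in $\mathcal{O}(n\log n)$ time and $\mathcal{O}(n)$ space.

We give a short proof of this theorem. In any metric space, one greedy matching turns an undirected $t$-spanner with $m$ edges into an oriented $2t$-spanner with at most $4m$ edges, in $\mathcal{O}(m\log m)$ time. The algorithm never searches for a short triangle, and its analysis uses only the triangle inequality. Applying it to a standard undirected spanner gives the theorem.

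## 1 Introduction

Geometric spanners approximate all distances of a point set with few edges (see [8] for an overview). Oriented spanners, introduced in [2], do this for networks in which every connection is one-way. The cost of a pair of points is then the length of a round trip through both, and it is compared with the smallest triangle containing the pair.

Undirected $(1+\varepsilon)$-spanners of linear size in $\mathbb{R}^d$ have long been computable in $\mathcal{O}(n\log n)$ time [4, 5]. In the oriented case, the authors of [2] obtain dilation $2$ by orienting the complete graph. Buchin et al. [3] obtain dilation $2+\varepsilon$ with $\mathcal{O}(n)$ edges in $\mathcal{O}(n\log n)$ time. Their proof has three parts. A grid of queries to a dynamic approximate nearest neighbour structure finds nearly minimal triangles. A greedy procedure orients these triangles, skipping those that conflict with earlier ones. Finally, an induction over a well-separated pair decomposition (WSPD) extends the bound to all pairs. Bhore et al. [1] carry this approach over to doubling spaces by adapting the triangle queries.

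Smaller dilation is possible with more time. Bhore et al. [1] and, independently, Filtser and Spector [6] orient the complete graph with dilation $3/2$, and then sparsify it to a $(3/2+\varepsilon)$-spanner. The argument in [6] is short, but it processes all cycles with three or four edges, and the implementation in [1] takes $\mathcal{O}(n^3\log n)$ time. These constructions therefore do not give the time and space bounds of [3].

In this paper, we prove the theorem of [3] with the same bounds and without any of the three parts above. We start from an arbitrary undirected spanner and compute its greedy matching. Every edge outside the matching touches a matching edge that is no longer than itself, and we use that edge to close a directed triangle. The order of the matching fixes all directions in advance, so conflicts do not arise. The only result we cite in the proof is the classical construction of an undirected spanner.

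Several ingredients have precedents. Greedy matchings are classical (see, e.g., [9]). Giving priority to short edges and orienting the triangles on them consistently is the idea behind a further construction in [1], which orients the complete graph with dilation $5/3$. Cycles with three or four edges serve as round trips in both [1] and [6]. The closest reduction is that of Filtser and Spector [6, Lemma 3], who also join short cycles along the paths of an undirected spanner. They need an orientation of the complete graph and a spanner for the minimum-triangle weights. Our reduction needs only a spanner for the original distances.

## 2 Preliminaries

Throughout, $P$ is a set of $n\ge 3$ points in a metric space, and $|pq|$ is the distance between $p$ and $q$. The length $|\pi|$ of a path or walk $\pi$ is the sum of its edge lengths. A directed graph is *oriented* if it never contains both $(p,q)$ and $(q,p)$.

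For distinct $p,q\in P$, we write $\Delta^*(p,q)$ for a triangle of minimum perimeter through $p$ and $q$. By the triangle inequality,
$$|\Delta^*(p,q)| \;=\; |pq|+\min_{x\in P\setminus\{p,q\}}\bigl(|px|+|qx|\bigr)\;\ge\; 2|pq|. \tag{1}$$
We write $C_{\vec G}(p,q)$ for a shortest closed walk through $p$ and $q$ in a directed graph $\vec G$. Its length is $\infty$ if there is none.

**Definition 1 (oriented spanner [2]).** An oriented graph $\vec G$ on $P$ is an *oriented $t$-spanner* if $|C_{\vec G}(p,q)|\le t\,|\Delta^*(p,q)|$ for all distinct $p,q\in P$. The least such $t$ is its *oriented dilation*.

### 2.1 Undirected Spanners

An undirected graph $H$ on $P$ is a *$t$-spanner*, for $t\ge1$, if any two points $p,q$ are joined in $H$ by a path of length at most $t|pq|$. Taking one edge for each pair of a WSPD gives the following textbook result [8, Chapter 9].

**Lemma 2 (Callahan and Kosaraju [4, 5]).** *Let $d$ be a constant and $0<\delta<1$. For $n$ points in $\mathbb{R}^d$, an undirected $(1+\delta)$-spanner with $\mathcal{O}(\delta^{-d}n)$ edges can be computed in $\mathcal{O}(n\log n+\delta^{-d}n)$ time and $\mathcal{O}(\delta^{-d}n)$ space.*

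## 3 Sparse Oriented Spanner from a Greedy Matching

The construction has three steps:

1. Compute an undirected spanner $H$.
2. Compute a greedy matching $M$ of $H$ and orient its edges arbitrarily.
3. Replace every other edge of $H$ by one or two directed triangles on an adjacent edge of $M$.

The matching partitions $P$ into *groups*. A group is either a *pair*, consisting of the endpoints of an edge of $M$, or a single unmatched point. We order the groups as follows: first the pairs, in the order in which they entered $M$, and then the single points, in any order. Algorithm 1 gives Steps 2 and 3 in full.

> **Algorithm 1: Orientation by a Greedy Matching**
>
> **Require:** undirected graph $H$ on $P$ with $m$ edges
>
> **Ensure:** oriented graph $\vec G$ on $P$ with at most $4m$ edges
>
> 1. Start with $M=\emptyset$ and scan the edges of $H$ by non-decreasing length. Add an edge to $M$ if both its endpoints are still unmatched.
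> 2. For each pair $Y$, name its points $y^-$ and $y^+$ arbitrarily, and add $(y^-,y^+)$ to $\vec G$.
> 3. For each edge $ab$ of $H$ outside $M$, let $Y\ni a$ and $Z\ni b$ be the groups of its endpoints, named so that $Y$ comes before $Z$. For each $z\in Z$, add $(y^+,z)$ and $(z,y^-)$ to $\vec G$.

The first lemma shows that the algorithm is well defined.

**Lemma 3.** *In line 3, the group $Y$ is a pair and $|y^-y^+|\le|ab|$. The graph $\vec G$ is oriented and has at most $4m$ edges.*

*Proof.* Since $ab\notin M$, the points $a$ and $b$ lie in different groups. When the scan rejected $ab$, at least one of these two groups had already entered $M$. Hence so had the earlier one, $Y$. Its edge was scanned before $ab$, so $|y^-y^+|\le |ab|$.

Inside a group, $\vec G$ has at most one edge. The direction of an edge between two groups is determined by its endpoint in the earlier group $Y$: the edge leaves $y^+$ or it enters $y^-$. Thus no edge receives both directions. Finally, each edge of $H$ contributes at most four edges. ∎

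Define the *cost* of an edge $pq$ of $H$ as $2|pq|$ if $pq\in M$, and as $4|pq|$ otherwise. The cost of a path is the sum of the costs of its edges.

**Lemma 4.** *Let $\pi$ be a simple path in $H$ with at least one edge outside $M$. Then $\vec G$ has a closed walk of length at most $\operatorname{cost}(\pi)$ that visits every vertex of $\pi$.*

*Proof.* Suppose first that $\pi$ has exactly one edge $ab$ outside $M$, and let $Y\ni a$ and $Z\ni b$ be as in line 3. Since $M$ is a matching, the only other edges that $\pi$ can contain are the matching edges of $Y$ and $Z$. If $Z$ is a pair whose edge lies on $\pi$, let $(z^-,z^+)$ be this edge as oriented in line 2. Otherwise, put $z^-=z^+=b$. In both cases
$$y^-\to y^+\to z^-\to z^+\to y^-$$
is a cycle of $\vec G$ through all vertices of $\pi$, where the step $z^-\to z^+$ is omitted if $z^-=z^+$.

We bound the two edges between the groups by detours through $a$ and $b$. Since $a\in\{y^-,y^+\}$ and $b\in\{z^-,z^+\}$,
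$$|y^+z^-|+|z^+y^-|\;\le\;\bigl(|y^+a|+|ab|+|bz^-|\bigr)+\bigl(|z^+b|+|ba|+|ay^-|\bigr)\;=\;|y^-y^+|+2|ab|+|z^-z^+|.$$
By Lemma 3, the cycle therefore has length at most
$$2|y^-y^+|+2|ab|+2|z^-z^+|\;\le\;4|ab|+2|z^-z^+|\;\le\;\operatorname{cost}(\pi).$$

In general, cut $\pi$ just before each of its edges outside $M$, except the first such edge. Every piece then has exactly one edge outside $M$, so its vertices lie on a cycle no longer than its cost. Consecutive pieces share a vertex. Hence these cycles join into one closed walk of length at most $\operatorname{cost}(\pi)$. ∎

We can now bound the dilation.

**Theorem 5.** *Let $H$ be an undirected $t$-spanner with $m$ edges for a point set $P$ in a metric space. Given $H$ and its edge lengths, Algorithm 1 computes an oriented $2t$-spanner for $P$ with at most $4m$ edges in $\mathcal{O}(m\log m)$ time and $\mathcal{O}(m)$ space.*

*Proof.* By Lemma 3, $\vec G$ is oriented and has at most $4m$ edges. Let $p,q\in P$ be distinct. Note that a simple path with all its edges in $M$ has at most one edge.

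**Case 1:** $pq\notin M$.

A shortest path $\pi$ from $p$ to $q$ in $H$ then has an edge outside $M$. By Lemma 4 and (1),
$$|C_{\vec G}(p,q)|\;\le\;4|\pi|\;\le\;4t|pq|\;\le\;2t\,|\Delta^*(p,q)|.$$

**Case 2:** $pq\in M$.

Let $x$ be the third point of $\Delta^*(p,q)$, and let $\sigma$ be a shortest path in $H$ from $x$ to the set $\{p,q\}$. Then $|\sigma|\le t\min\{|px|,|qx|\}$, and $\sigma$ contains only one of $p$ and $q$. Appending the edge $pq$ gives a simple path with at least two edges, to which Lemma 4 applies. Since $t\ge 1$,
$$|C_{\vec G}(p,q)|\;\le\;2|pq|+4|\sigma|\;\le\;2|pq|+2t\bigl(|px|+|qx|\bigr)\;\le\;2t\,|\Delta^*(p,q)|.$$

It remains to bound the time and space. As $H$ is connected, $n\le m+1$. We sort the edges of $H$ and store with each point its group and the rank of that group. Each edge is then handled in constant time. A second sort removes duplicates from the output. In total, this takes $\mathcal{O}(m\log m)$ time and $\mathcal{O}(m)$ space. ∎

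The main theorem of [3] follows. As there, $d$ and $\varepsilon$ are constants.

**Theorem 6.** *Let $0<\varepsilon<2$. Every set of $n\ge3$ points in $\mathbb{R}^d$ has an oriented $(2+\varepsilon)$-spanner with $\mathcal{O}(n)$ edges, and one can be computed in $\mathcal{O}(n\log n)$ time and $\mathcal{O}(n)$ space.*

*Proof.* Apply Theorem 5 to the spanner of Lemma 2 with $\delta=\varepsilon/2$. ∎

**Remark.** With the dependence on $\varepsilon$ made explicit, the number of edges and the space are $\mathcal{O}(\varepsilon^{-d}n)$, and the time is $\mathcal{O}(\varepsilon^{-d}n\log n)$.

## 4 Conclusion and Outlook

A greedy matching reduces the construction of sparse oriented spanners to the undirected problem, at the price of a factor $2$ in dilation and a factor $4$ in size. The reduction uses no property of Euclidean space. For instance, Har-Peled and Mendel [7] compute $(1+\varepsilon)$-spanners of linear size in doubling spaces in $\mathcal{O}(n\log n)$ expected time. Theorem 5 turns these into oriented spanners, which recovers the $(2+\varepsilon)$-spanners of [1] within the same expected time.

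The factor $2$ is tight for Algorithm 1. Let $H$ be a star with three edges of length $1$, and let the distances be those of $H$, so that $t=1$. The two unmatched leaves lie on a triangle of perimeter $4$, while their shortest closed walk in $\vec G$ has length $8$. On the other hand, dilation $3/2+\varepsilon$ is attainable with linearly many edges in polynomial time [1, 6]. Can it be attained in $\mathcal{O}(n\log n)$ time, perhaps by an equally direct reduction?

## References

[1] S. Bhore, A. Biniaz, K. Buchin, J.-L. De Carufel, A. Kalb, A. Maheshwari, S. Odak, C. Rehs and M. Smid. Sparse oriented spanners in metric spaces. In *ESA 2026*, LIPIcs 388, 117:1–117:17. Extended full version: arXiv:2612.09975.

[2] K. Buchin, J. Gudmundsson, A. Kalb, A. Popov, C. Rehs, A. van Renssen and S. Wong. Oriented spanners. In *ESA 2023*, LIPIcs 274, 26:1–26:16.

[3] K. Buchin, A. Kalb, A. Maheshwari, S. Odak, C. Rehs, M. Smid and S. Wong. Computing oriented spanners and their dilation. In *SoCG 2025*, LIPIcs 332, 27:1–27:17. arXiv:2412.08165.

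[4] P. B. Callahan and S. R. Kosaraju. Faster algorithms for some geometric graph problems in higher dimensions. In *SODA 1993*, 291–300.

[5] P. B. Callahan and S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. *Journal of the ACM*, 42(1):67–90, 1995.

[6] A. Filtser and A. Spector. Optimal tournament dilation and sparse oriented spanners. arXiv:2612.15227, 2026.

[7] S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM Journal on Computing*, 35(5):1148–1184, 2006.

[8] G. Narasimhan and M. Smid. *Geometric Spanner Networks*. Cambridge University Press, 2007.

[9] E. M. Reingold and R. E. Tarjan. On a greedy heuristic for complete matching. *SIAM Journal on Computing*, 10(4):676–681, 1981.
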